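\documentclass[12pt]{amsart}
\numberwithin{equation}{section}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dima}{\dim_{\mathrm{A}}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\iii}{\mathbf{i}}
\newcommand{\jjj}{\mathbf{j}}
\newcommand{\aaa}{\mathbf{a}}
\newcommand{\uuu}{\mathbf{u}}
\newcommand{\vvv}{\mathbf{v}}
\newcommand{\www}{\mathbf{w}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ch}{ch}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{quest}{Question}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

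\title{Exact Assouad dimensionality of measures without separation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the pointwise Assouad dimension of an ergodic measure on the limit set of a bi-Lipschitz iterated function system is almost everywhere constant, with no separation assumption. The constant is the global Assouad dimension of the restriction of the measure to a compact set of almost full measure. The main tool is a Lusin-type theorem for the Assouad dimension, valid for all finite measures on complete separable metric spaces. For quasi-Bernoulli measures on self-conformal sets, nothing has to be discarded under the open set condition, and under the weak separation condition the constant is the Assouad dimension of the measure on a ball. Examples show that these two conclusions fail in greater generality.
\end{abstract}

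\maketitle

\section{Introduction}
The Assouad dimension of a measure is a quantitative form of the doubling condition: it is the best exponent with which the masses of concentric balls can be compared. It was introduced in \cite{KLV} under the name upper regularity dimension, and \cite{F} describes its role in fractal geometry. For a finite Borel measure $\mu$ on a metric space and a non-empty set $A\subset\supp\mu$, let
\begin{align*}
\dima(\mu,A)=\inf\bigg\{t>0\colon&\text{there is }C\text{ such that for all }x\in A\text{ and }0<r<R,\\
&\frac{\mu(B(x,R))}{\mu(B(x,r))}\le C\Big(\frac Rr\Big)^t\bigg\},
\end{align*}
where balls are closed and $\inf\emptyset=\infty$. The \emph{(global) Assouad dimension} of $\mu$ is $\dima\mu=\dima(\mu,\supp\mu)$, and its \emph{pointwise Assouad dimension} at $x$ is $\dima(\mu,x)=\dima(\mu,\{x\})$. The pointwise notion is due to Anttila \cite{An}; an equivalent exponent appears in \cite{BBL}.

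The main theorem of \cite{An}, Theorem 4.1 there, states that a quasi-Bernoulli measure on a strongly separated self-conformal set has the \emph{exact dimensionality property}
\begin{equation}\label{eq:exact}
\dima(\mu,x)=\dima\mu\qquad\text{for $\mu$-almost every }x.
\end{equation}
The same paper proves \eqref{eq:exact} for doubling self-similar measures with the open set condition and for self-affine measures on very strongly separated Bedford--McMullen sponges. Anttila and Suomala \cite{AS} went on to determine the multifractal spectrum of $\dima(\mu,\cdot)$ for all self-similar measures with the open set condition, including the non-doubling ones. To our knowledge, no such result has been available for overlapping systems. By contrast, self-conformal measures with arbitrary overlaps are exact dimensional in the classical sense \cite{FHu}, and on the line they are uniformly scaling \cite{BKPW}. The purpose of this paper is to find the separation-free form of \eqref{eq:exact}.

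\subsection{Main results and the structure of the paper}
After some preliminaries in Section \ref{sec:prelim}, we prove in Section \ref{sec:lusin} a result with no dynamics in it. Theorem \ref{thm:lusin} says that if $\dima(\mu,x)\le s$ almost everywhere, then $\dima(\mu|_E)\le s$ for a compact set $E$ of almost full measure.

Section \ref{sec:ergodic} contains our main result, Theorem \ref{thm:main}. It concerns \emph{any} ergodic measure $\mu$ on the limit set of \emph{any} finite system of bi-Lipschitz contractions. There is a number $s(\mu)$ such that, for $\mu$-almost every $x$,
\[
\dima(\mu,x)=s(\mu)=\min\{\dima(\mu|_E)\colon \mu(E)>0\},
\]
and the minimum is attained by compact sets of almost full measure. Thus, at the cost of discarding a set of arbitrarily small measure, \eqref{eq:exact} holds without separation, without conformality and without the quasi-Bernoulli property.

In Section \ref{sec:conformal} we ask when that cost can be avoided. Theorem \ref{thm:osc} proves \eqref{eq:exact} itself on self-conformal sets with the open set condition. It needs no doubling assumption and covers all ergodic measures with positive conditional probabilities, so it contains \cite[Theorem 4.1]{An}. Under the weak separation condition, Theorem \ref{thm:wsc} identifies $s(\mu)$ with the Assouad dimension of $\mu$ on a ball.

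Finally, the examples in Section \ref{sec:examples} show that \eqref{eq:exact} is false if any one of separation, conformality and positivity is dropped. They also show that the set $E$ may have to be nowhere dense, even for a self-similar measure on an interval.

\section{Preliminaries}\label{sec:prelim}
Throughout, $(X,d)$ is a complete separable metric space and measures are finite Borel measures, not necessarily fully supported. We write $A\lesssim B$ if $A\le CB$ for a constant $C$ independent of the points, scales, cubes and words involved, and $A\approx B$ if $A\lesssim B\lesssim A$.

For $t,C>0$, let $X(t,C)$ be the set of $x\in\supp\mu$ such that
\[
\mu(B(x,R))\le C(R/r)^t\mu(B(x,r))\qquad\text{for all }0<r<R.
\]
This set is closed, as one sees by perturbing the radii, and so $\dima(\mu,\cdot)$ is a Borel function. If $A\subset\supp\mu$ is compact and $\rho>0$, then $\inf_{x\in A}\mu(B(x,\rho))>0$. Hence $\dima(\mu,A)$ can be computed using only radii $R\le\rho$.

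\begin{lemma}\label{lem:inv}
\begin{enumerate}
\item If $\lambda\ll\mu$, then $\dima(\lambda,x)=\dima(\mu,x)$ for $\lambda$-almost every $x$.
\item If $\varphi\colon X\to X$ is a bi-Lipschitz embedding, then $\dima(\varphi_*\mu,\varphi(x))=\dima(\mu,x)$ for all $x\in\supp\mu$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\alpha,\beta$ be measures and $t>0$. Consider the points $x$ for which $\beta(B(x,r))>t\,\alpha(B(x,5r))$ for some $r\le1$. By the $5r$-covering theorem \cite[Theorem 1.2]{Hei}, they form a set of outer $\alpha$-measure at most $\beta(X)/t$. So for $\alpha$-almost every $x$ there is $t(x)<\infty$ with $\beta(B(x,r))\le t(x)\alpha(B(x,5r))$ for all $r>0$. We apply this to $(\lambda,\mu)$ and to $(\mu,\lambda)$. Since $\lambda\ll\mu$, for $\lambda$-almost every $x$ there is $t$ with
\[
t^{-1}\mu(B(x,r/5))\le\lambda(B(x,r))\le t\,\mu(B(x,5r))\qquad\text{for all }r>0,
\]
which gives (1). If $L$ is a bi-Lipschitz constant of $\varphi$, then $\varphi_*\mu(B(\varphi(x),r))$ lies between $\mu(B(x,r/L))$ and $\mu(B(x,Lr))$, which gives (2).
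\end{proof}

\section{Restrictions of pointwise doubling measures}\label{sec:lusin}
A measure can be doubling at every point of its support without being doubling \cite[Example 3.3]{An}. The main result of this section says that the gap between the pointwise and the global notion closes, with no loss in the exponent, once a small set is removed.

\begin{thm}\label{thm:lusin}
Let $\mu$ be a measure on $X$, let $0\le s<\infty$, and let $A$ be a Borel set of positive measure with $\dima(\mu,x)\le s$ for $\mu$-almost every $x\in A$. Then for every $\eps>0$ there is a compact set $E\subset A$ of positive measure such that
\[
\mu(A\setminus E)<\eps\qquad\text{and}\qquad\dima(\mu|_E)\le s.
\]
\end{thm}

\begin{remark}
It is easy to find a large compact set $K$ such that $\mu$ is uniformly doubling on balls \emph{centred} in $K$, and such decompositions are standard; see e.g.\ \cite[Lemma 2.8]{Ba}. The restriction $\mu|_K$ need not be doubling, since $K$ may fill only a tiny part of some of these balls. Removing the offending parts of $K$ creates new ones, and the difficulty is to control this cascade. By the theorem of Vol'berg and Konyagin \cite{VK}, the set $K$ carries \emph{some} doubling measure, but that measure may be singular to $\mu$.
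\end{remark}

We deduce the theorem from the following quantitative statement, in which the exponent $8$ has not been optimised.

\begin{prop}\label{prop:log}
Let $K\subset\supp\mu$ be a compact set of positive measure containing no atoms of $\mu$. Suppose that $\mu(B(x,2r))\le D\mu(B(x,r))$ for all $x\in K$ and $r>0$. Then for every $\eps>0$ there are a compact set $E\subset K$ and $C<\infty$ such that $E=\supp(\mu|_E)$, $\mu(K\setminus E)<\eps$, and
\begin{equation}\label{eq:log}
\frac{\mu(E\cap B(x,R))}{\mu(E\cap B(x,r))}\le C\Big(1+\log\frac Rr\Big)^8\,\frac{\mu(B(x,R))}{\mu(B(x,r))}
\end{equation}
for all $x\in E$ and $0<r<R$.
\end{prop}

We fix such a set $K$ until the proposition is proved. In the next two subsections, implicit constants depend only on $D$.

\subsection{Cubes}
Let $\rho=1/100$. Applying \cite[Theorem 2.1]{KRS} to the compact space $K$, we obtain finite Borel partitions $\DD_0,\DD_1,\ldots$ of $K$, each refining the previous one. Every \emph{cube} $Q\in\DD_n$ has a centre $z_Q$ with
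\[
K\cap B(z_Q,\rho^n/3)\subset Q\subset B(z_Q,2\rho^n),
\]
and has a \emph{central child} in $\DD_{n+1}$ with the same centre. We call $n$ the \emph{level} of $Q$ and regard cubes of different levels as distinct. We write $\ch(Q)$ for the set of children of $Q$, $Q^{(k)}$ for its ancestor $k$ levels up, with $Q^{(0)}=Q$, and $Q_n(x)$ for the cube of level $n$ containing $x\in K$.

Choose a Borel map $p\colon X\to K$ with $d(y,p(y))\le2\dist(y,K)$. For $y\notin K$, one can take the first suitable point of a dense sequence in $K$. For $Q\in\DD_n$ put
\[
\widehat Q=\{y\in X\colon p(y)\in Q,\ \dist(y,K)\le\rho^n\},\qquad w(Q)=\mu(\widehat Q).
\]
These sets are nested, those of one level are disjoint, $\widehat Q\cap K=Q$, and $B(z_Q,\rho^n/9)\subset\widehat Q\subset B(z_Q,4\rho^n)$. Therefore
\[
\sum_{Q'\in\ch(Q)}w(Q')\le w(Q),\qquad W_n\coloneqq\sum_{Q\in\DD_n}w(Q)\downarrow\mu(K),
\]
and $w(Q)\approx\mu(B(x,\rho^n))$ for all $x\in Q\in\DD_n$.

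Cubes $P,Q\in\DD_n$ are \emph{neighbours}, written $P\sim Q$, if $d(z_P,z_Q)\le10\rho^n$. This includes the case $P=Q$. Parents of neighbours are neighbours. By the doubling assumption, neighbours have comparable weights, each cube has boundedly many neighbours, and there is $\kappa=\kappa(D)\in(0,1)$ with $w(Q')\ge\kappa w(Q)$ for all $Q'\in\ch(Q)$.

For a cube $S$, let $\partial_jS$ be the set of cubes $Q$ with $Q^{(j)}=S$ which have a neighbour $P$ with $P^{(j)}\ne S$. The parent of a cube in $\partial_{j+1}S$ belongs to $\partial_jS$. A central child does not belong to $\partial_{j+1}S$, since all its neighbours have the same parent as itself. By induction we obtain the usual small boundary estimate
\begin{equation}\label{eq:boundary}
\sum_{Q\in\partial_jS}w(Q)\le(1-\kappa)^jw(S).
\end{equation}

\subsection{A density without sudden drops}
We first construct the density that $E$ should have in each cube. It is allowed to vanish, but wherever it is positive it is not much smaller than on nearby larger cubes.

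\begin{lemma}\label{lem:density}
There are a function $v\colon\bigcup_n\DD_n\to[0,1]$ and a constant $C_0=C_0(D)$ with the following properties.
\begin{enumerate}
\item[(a)] $v(Q)w(Q)\le\sum_{Q'\in\ch(Q)}v(Q')w(Q')$ for every cube $Q$.
\item[(b)] If $v(Q)>0$, $k\ge0$ and $P\sim Q^{(k)}$, then $v(P)\le C_0(k+1)^8v(Q)$.
\item[(c)] $\sum_{Q\in\DD_n}(1-v(Q))w(Q)\le8(W_n-\mu(K))$ for every $n$.
\end{enumerate}
\end{lemma}

The idea is to average the density from small scales to large ones, and to delete cubes where it is too low. Averaging increases the integral of the square root of the density, and we show that this gain pays for the deletions. A fixed point argument makes the thresholds for deletion consistent with the final outcome.

\begin{proof}
Fix $N$ and consider only cubes of level at most $N$. Let $0<\eta\le1/4$ be a constant to be chosen later. For a function $g$ on these cubes with values in $[0,1]$, define
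\begin{gather*}
T_g(Q)=\frac{\eta^2}{2}\max\big\{(k+1)^{-8}g(P)\colon k\ge0,\ P\sim Q^{(k)}\big\},\\
g^\flat(Q)=\min\big\{g(Q),\,2(g(Q)-T_g(Q))^+\big\}.
\end{gather*}
Thus $g^\flat=0$ where $g\le T_g$, and $g^\flat=g$ where $g\ge2T_g$. The map $g\mapsto g^\flat$ is continuous. By Brouwer's fixed point theorem there is $g$ such that $g=1$ on $\DD_N$ and
\begin{equation}\label{eq:fixed}
g(Q)w(Q)=\sum_{Q'\in\ch(Q)}g^\flat(Q')w(Q')
\end{equation}
for all $Q$ of level less than $N$. Put $a=g^{1/4}$ and $b=(g^\flat)^{1/4}$, so that $0\le b\le a\le1$. Fix $n<N$. We claim that
\begin{equation}\label{eq:claim}
\Delta\coloneqq\sum_{Q\in\DD_n}(1-a(Q)^2)w(Q)\le2(W_n-W_N).
\end{equation}

\emph{Step 1: gain and loss.} Define
\[
\mathsf G(Q)=a(Q)^2w(Q)-\sum_{Q'\in\ch(Q)}b(Q')^2w(Q'),\qquad\mathsf L(Q)=(a(Q)^2-b(Q)^2)w(Q).
\]
Let $\mathsf G$ be the sum of $\mathsf G(Q)$ over the levels $n,\ldots,N-1$, and $\mathsf L$ the sum of $\mathsf L(Q)$ over the levels $n+1,\ldots,N$. Telescoping gives
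\begin{equation}\label{eq:balance}
W_n-\Delta=W_N+\mathsf G-\mathsf L.
\end{equation}
Expanding the square and using \eqref{eq:fixed}, we get
\[
a(Q)^2\sum_{Q'\in\ch(Q)}(a(Q)-b(Q'))^2w(Q')\le\sum_{Q'\in\ch(Q)}(a(Q)^2-b(Q')^2)^2w(Q')\le2a(Q)^2\mathsf G(Q).
\]
Hence $\sum_{Q'}(a(Q)-b(Q'))^2w(Q')\le2\mathsf G(Q)$. This also holds if $a(Q)=0$, since then every $b(Q')$ vanishes. In particular $\mathsf G\ge0$. Moreover, $(a(Q)-b(Q))^2w(Q)\le\mathsf L(Q)$.

Let $\delta(Q)=|a(Q)-a(Q^{(1)})|$ if $Q$ has level greater than $n$, and $\delta(Q)=1-a(Q)$ if $Q\in\DD_n$. From now on, sums over cubes run over the levels $n,\ldots,N$ unless indicated otherwise. The preceding estimates and the inequality $(1-a)^2\le1-a^2$ give
\begin{equation}\label{eq:energy}
\mathsf E\coloneqq\sum_Q\delta(Q)^2w(Q)\le4\mathsf G+2\mathsf L+\Delta.
\end{equation}

\emph{Step 2: differences between neighbours.} Let $\omega(Q)=\max_{P\sim Q}|a(P)-a(Q)|$. We show that
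\begin{equation}\label{eq:neigh}
\sum_Q\omega(Q)^2w(Q)\lesssim\mathsf E.
\end{equation}
Let $P\ne Q$ be neighbours of level $l$, and let $J$ be the largest $j\le l-n$ with $P^{(j)}\ne Q^{(j)}$. If $J<l-n$, we compare $a(P)$ and $a(Q)$ with the value of $a$ at their common ancestor. If $J=l-n$, we compare them with $1$. In both cases
\[
|a(P)-a(Q)|\le\sum_{j=0}^J\big(\delta(P^{(j)})+\delta(Q^{(j)})\big).
\]
For $j\le J$ we have $P\in\partial_jP^{(j)}$ and $Q\in\partial_jQ^{(j)}$. By the Cauchy--Schwarz inequality, $|a(P)-a(Q)|^2\le4(\beta(P)+\beta(Q))$, where
\[
\beta(Q)=\sum_{j\le l-n\colon Q\in\partial_jQ^{(j)}}(j+1)^2\delta(Q^{(j)})^2.
\]
Each cube has boundedly many neighbours, all of comparable weight. Together with \eqref{eq:boundary}, this gives
\[
\sum_Q\omega(Q)^2w(Q)\lesssim\sum_Q\beta(Q)w(Q)\le\sum_S\delta(S)^2w(S)\sum_{j\ge0}(j+1)^2(1-\kappa)^j\lesssim\mathsf E.
\]

\emph{Step 3: the loss is small.} Suppose that $Q$ has level $l>n$ and $\mathsf L(Q)>0$. Then $g(Q)<2T_g(Q)$, so there are $k\ge0$ and $P\sim Q^{(k)}$ with $a(Q)^2<\eta(k+1)^{-4}a(P)^2$. In particular $a(Q)\le a(P)/2$, and so
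\[
\mathsf L(Q)\le a(Q)^2w(Q)\le4\eta(k+1)^{-4}(a(P)-a(Q))^2w(Q).
\]
If $k<l-n$, then $a(P)-a(Q)\le\omega(Q^{(k)})+\sum_{j<k}\delta(Q^{(j)})$. If $k\ge l-n$, then $a(P)-a(Q)\le1-a(Q)\le\sum_{j\le l-n}\delta(Q^{(j)})$. Either bound has at most $k+1$ terms. Therefore
\[
\mathsf L(Q)\le4\eta\sum_{k\ge0}(k+1)^{-3}\sum_{j=0}^{\min\{k,l-n\}}\big(\delta(Q^{(j)})^2+\omega(Q^{(j)})^2\big)w(Q).
\]
For a fixed $j$, the cubes $Q$ with $Q^{(j)}=S$ have total weight at most $w(S)$. Summing over $Q$ and using \eqref{eq:neigh}, we get $\mathsf L\le C_1\eta\,\mathsf E$, where $C_1\ge1$ depends only on $D$.

Choose $\eta=1/(8C_1)$. Then \eqref{eq:energy} gives $\mathsf L\le\mathsf G/2+\mathsf L/4+\Delta/8$, and hence $\mathsf L\le\mathsf G+\Delta/2$. Inserting this in \eqref{eq:balance} proves \eqref{eq:claim}.

\emph{Step 4: the limit.} Let $v_N=g$ where $g>T_g$, and $v_N=0$ elsewhere. As $g^\flat\le v_N\le g$, the function $v_N$ satisfies (a) on levels less than $N$, and (b) with $C_0=2\eta^{-2}$. Since $T_g\le1/2$, we have $1-v_N\le2(1-g)\le4(1-a^2)$. So \eqref{eq:claim} gives (c) for $n<N$. There are countably many cubes, so a subsequence of $(v_N)$ converges pointwise. All three properties pass to the limit $v$.
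\end{proof}

\subsection{From densities to sets}
We now find a set whose mass distribution follows $v$ closely enough.

\begin{proof}[Proof of Proposition \ref{prop:log}]
We may assume that $\eps<\mu(K)$. Let $h=vw$. By (c), there is $n_0$ with $\sum_{Q\in\DD_{n_0}}h(Q)>\mu(K)-\eps$. We define masses $0\le m(Q)\le h(Q)$ on the levels $n\ge n_0$, starting with $m=h$ on $\DD_{n_0}$.

If $m(Q)=0$, all children of $Q$ get mass $0$. If $m(Q)>0$, use (a) to choose a family $\mathcal C\subset\ch(Q)$, minimal under inclusion, with $H\coloneqq\sum_{Q'\in\mathcal C}h(Q')\ge m(Q)$. Put $m(Q')=h(Q')m(Q)/H$ for $Q'\in\mathcal C$, and give the other children mass $0$. If $\#\mathcal C\ge2$, removing the lightest member and using minimality shows that $H<2m(Q)$. Call a cube \emph{full} if $m(Q)\ge h(Q)/2$. All cubes of level $n_0$ are full, and
\begin{equation}\label{eq:full}
\text{a cube of positive mass is full or has the same mass as its parent.}
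\end{equation}

Let $Y=\{x\in K\colon m(Q_n(x))>0\text{ for all }n\ge n_0\}$. Define functions $f_n$ and $u_n$ on $X$ to be $m(Q)/w(Q)$ and $v(Q)$, respectively, on $\widehat Q$ for $Q\in\DD_n$, and $0$ elsewhere. They take values in $[0,1]$. For the filtration generated by the sets $\widehat Q$, the sequence $(f_n)$ is a martingale and, by (a), $(u_n)$ is a submartingale. So both converge $\mu$-almost everywhere. The limit $f$ of $(f_n)$ vanishes outside $Y$ and satisfies $\int_Qf\,d\mu=m(Q)$. By (c), the limit of $(u_n)$ is $1$ almost everywhere on $K$.

For $x\in Y$ we have $0<m(Q_n(x))\le w(Q_n(x))\to\mu(\{x\})=0$. By \eqref{eq:full}, infinitely many of the cubes $Q_n(x)$ are full, that is, $f_n(x)\ge u_n(x)/2$ infinitely often. Hence $1/2\le f\le1$ almost everywhere on $Y$, and
\begin{equation}\label{eq:mY}
m(Q)\le\mu(Y\cap Q)\le2m(Q)
\end{equation}
for all cubes of level at least $n_0$. In particular $\mu(Y)>\mu(K)-\eps$.

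If $x\in\overline Y\setminus Y$, then $x$ lies in a cube $S$ of mass zero and is a limit of points of $K\setminus S$. So $x$ lies in a cube of $\partial_jS$ for every $j$. By \eqref{eq:boundary}, $\mu(\overline Y\setminus Y)=0$. Thus $E=\supp(\mu|_Y)\subset\overline Y$ is compact and $\mu|_E=\mu|_Y$.

It remains to prove \eqref{eq:log}, and by compactness it is enough to consider $R\le\rho^{n_0}$. Given $x\in E$ and $0<r<R$, choose $y\in Y\cap B(x,r/2)$. Choose $n\ge n_0$ with $\rho^{n+1}<R\le\rho^n$, and the least $l$ with $4\rho^l\le r/2$. Then $0<l-n\lesssim1+\log(R/r)$. The cube $Q=Q_l(y)$ is contained in $B(x,r)$, and $K\cap B(x,R)$ is covered by the boundedly many cubes $P\sim Q_n(y)$. Also $w(Q)\approx\mu(B(x,r))$ and $w(P)\approx\mu(B(x,R))$. In view of \eqref{eq:mY}, it suffices to show for each such $P$ that
\begin{equation}\label{eq:goal}
\frac{m(P)}{m(Q)}\lesssim(l-n+1)^8\,\frac{w(P)}{w(Q)}.
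\end{equation}

Let $l^*\le l$ be the largest level for which $Q^*=Q_{l^*}(y)$ is full. By \eqref{eq:full},
\[
m(Q)=m(Q^*)\ge\tfrac12v(Q^*)w(Q^*)>0.
\]
If $l^*\ge n$, then (b) gives $m(P)\le v(P)w(P)\le C_0(l-n+1)^8v(Q^*)w(P)$, and \eqref{eq:goal} follows because $w(Q^*)\ge w(Q)$. If $l^*<n$, then the ancestor $P^*$ of $P$ of level $l^*$ is a neighbour of $Q^*$. In this case (b), with $k=0$, gives
\[
m(P)\le m(P^*)\le v(P^*)w(P^*)\lesssim v(Q^*)w(Q^*)\le2m(Q),
\]
and \eqref{eq:goal} follows because $w(P)\gtrsim w(Q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lusin}]
Assume that $\eps<\mu(A)$. For each $j\ge1$, choose $C_j$ with $\mu(A\setminus X(s+1/j,C_j))<2^{-j-2}\eps$. By inner regularity there are a finite set $Z\subset A$ of atoms and a compact set $K\subset A\cap\bigcap_jX(s+1/j,C_j)$ without atoms such that $\mu(A\setminus(K\cup Z))<\eps/2$. If $\mu(K)=0$, take $E=Z$. Otherwise, Proposition \ref{prop:log} gives $E'\subset K$ with $\mu(K\setminus E')<\eps/2$, and \eqref{eq:log} shows that $\dima(\mu|_{E'})\le s+1/j$ for every $j$. The finite set $Z$ lies at positive distance from $E'$, so $E=E'\cup Z$ is as required.
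\end{proof}

\section{Ergodic measures with arbitrary overlaps}\label{sec:ergodic}
We state the main theorem first and then recall the terminology.

\begin{thm}\label{thm:main}
Let $\mu$ be an ergodic measure on the limit set $F$ of a bi-Lipschitz iterated function system. Then there is $s(\mu)\in[0,\infty]$ such that
\[
\dima(\mu,x)=s(\mu)\qquad\text{for $\mu$-almost every }x.
\]
Every Borel set $E$ of positive measure satisfies $\dima(\mu|_E)\ge s(\mu)$. For every $\eps>0$ there is a compact set $E\subset F$ with $\mu(F\setminus E)<\eps$ such that
\[
\dima(\mu,x)=\dima(\mu|_E,x)=\dima(\mu|_E)\qquad\text{for $\mu$-almost every }x\in E.
\]
\end{thm}

An \emph{iterated function system (IFS)} is a finite family $\{\varphi_i\}_{i\in\Lambda}$ of contractions of a complete metric space. Its \emph{limit set} is the non-empty compact set $F$ with $F=\bigcup_i\varphi_i(F)$. We call the IFS \emph{bi-Lipschitz} if each $\varphi_i|_F$ is a bi-Lipschitz embedding. This includes all self-conformal systems and all invertible self-affine ones.

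Let $\Sigma=\Lambda^{\mathbb N}$, with left shift $\sigma$. Let $\Sigma_n$ be the set of words of length $n$ and $\Sigma_*$ the set of all finite words. For $\uuu=u_1\cdots u_n$, we write $[\uuu]$ for the corresponding cylinder, $\uuu^-=u_1\cdots u_{n-1}$, $\varphi_\uuu=\varphi_{u_1}\circ\cdots\circ\varphi_{u_n}$ and $F_\uuu=\varphi_\uuu(F)$. The coding map $\pi\colon\Sigma\to F$ is given by $\{\pi(\iii)\}=\bigcap_nF_{\iii|_n}$, where $\iii|_n$ is the prefix of length $n$.

By an \emph{ergodic measure on $F$} we mean $\mu=\pi_*\nu$, where $\nu$ is a $\sigma$-invariant ergodic probability measure on $\Sigma$. A fully supported probability measure $\nu$ on $\Sigma$, and also its projection, is \emph{quasi-Bernoulli} if $\nu[\uuu\vvv]\approx\nu[\uuu]\nu[\vvv]$ for all $\uuu,\vvv\in\Sigma_*$. Such a measure is comparable, within constant factors, to an invariant ergodic quasi-Bernoulli measure \cite{Heu}. Passing to a comparable measure changes none of the dimensions considered here, so we may and do regard quasi-Bernoulli measures as ergodic.

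The constancy statement is proved by combining absolute continuity with bi-Lipschitz invariance. For the ordinary local dimensions this is a well-known argument; see \cite{DWY} and the references there.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We take $X=F$. For $i\in\Lambda$, let $\mu_i=\pi_*(\nu|_{[i]})$. Then $\mu_i\le\mu$. By the invariance of $\nu$, every Borel set $A\subset F$ satisfies
\[
\mu_i(A)=\nu\big([i]\cap\sigma^{-1}\pi^{-1}\varphi_i^{-1}A\big)\le\mu(\varphi_i^{-1}A),
\]
so also $\mu_i\le(\varphi_i)_*\mu$. By Lemma \ref{lem:inv}, for $\mu_i$-almost every $x$,
\[
\dima(\mu,x)=\dima(\mu_i,x)=\dima((\varphi_i)_*\mu,x)=\dima(\mu,\varphi_i^{-1}(x)).
\]
For $\iii\in[i]$ we have $\varphi_i^{-1}(\pi(\iii))=\pi(\sigma\iii)$. Thus the Borel function $\iii\mapsto\dima(\mu,\pi(\iii))$ is $\sigma$-invariant $\nu$-almost everywhere, and by ergodicity it is almost everywhere equal to a constant $s(\mu)$.

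If $\mu(E)>0$, then Lemma \ref{lem:inv}(1) gives $s(\mu)=\dima(\mu|_E,x)\le\dima(\mu|_E)$ for almost every $x\in E$. If $s(\mu)<\infty$, Theorem \ref{thm:lusin} provides a compact set $E$ with $\mu(F\setminus E)<\eps$ for which equality holds. If $s(\mu)=\infty$, take $E=F$.
\end{proof}

\section{Measures on self-conformal sets}\label{sec:conformal}
For conformal systems with some separation, the abstract set $E$ of Theorem \ref{thm:main} is not needed. We prove the following two results, whose terms are defined below.

\begin{thm}\label{thm:osc}
Let $F$ be a self-conformal set satisfying the open set condition, and let $\mu$ be a non-null ergodic measure on $F$, for instance a quasi-Bernoulli measure. Then
\[
\dima(\mu,x)=\dima\mu\qquad\text{for $\mu$-almost every }x,
\]
where the common value may be infinite.
\end{thm}

\begin{thm}\label{thm:wsc}
Let $F$ be a self-conformal set satisfying the weak separation condition. There is a ball $B_0$ centred in $F$ such that, for every quasi-Bernoulli measure $\mu$ on $F$ and $\mu$-almost every $x$,
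\[
\dima(\mu,x)=\dima(\mu,F\cap B_0)=\min_B\dima(\mu,F\cap B),
\]
where the minimum is over all balls centred in $F$.
\end{thm}

\subsection{Self-conformal sets and non-null measures}
Let $\Omega\subset\R^d$ be bounded, open and connected. Let $\varphi_i\colon\Omega\to\Omega$ be injective $C^{1+\alpha}$ maps whose derivatives are similarities, with $\sup_\Omega|\varphi_i'|<1$. Suppose that $F=\bigcup_i\varphi_i(F)$ for a compact set $F\subset\Omega$ with at least two points. Then $F$ is a \emph{self-conformal set}.

Let $V$ be the open $\theta$-neighbourhood of $F$ for a small $\theta>0$, so that $\varphi_i(V)\subset V$. Put $r_\uuu=\sup_V|\varphi_\uuu'|$. We use the standard consequences of bounded distortion; see \cite[Section 2]{MU} and \cite[Lemma 6.1]{AKT}. There is $L\ge1$ such that for all $\uuu,\vvv\in\Sigma_*$ and $x,y\in V$,
\begin{gather*}
L^{-1}r_\uuu\le|\varphi_\uuu'(x)|\le r_\uuu,\qquad L^{-1}r_\uuu r_\vvv\le r_{\uuu\vvv}\le r_\uuu r_\vvv,\\
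L^{-1}r_\uuu|x-y|\le|\varphi_\uuu(x)-\varphi_\uuu(y)|\le Lr_\uuu|x-y|,\qquad L^{-1}r_\uuu\le\diam F_\uuu\le Lr_\uuu,
\end{gather*}
and
\begin{equation}\label{eq:ball}
B(\varphi_\uuu(x),L^{-1}r_\uuu r)\subset\varphi_\uuu(B(x,r))\qquad\text{for }x\in F,\ 0<r<\theta.
\end{equation}
Hence the contraction and bi-Lipschitz properties needed in Theorem \ref{thm:main} hold on $F$, at least after passing to an equivalent metric, which by the proof of Lemma \ref{lem:inv}(2) does not affect Assouad dimensions. For $0<h<1$, the cylinders of the words in $\Lambda_h=\{\uuu\colon r_\uuu\le h<r_{\uuu^-}\}$ partition $\Sigma$.

We call an invariant measure $\nu$, and also its projection, \emph{non-null} if for every $\aaa\in\Sigma_*$,
\begin{equation}\label{eq:nonnull}
\lim_{\delta\to0}\limsup_{n\to\infty}\nu\big(\{\iii\colon\nu[\iii|_n\aaa]<\delta\nu[\iii|_n]\}\big)=0.
\end{equation}
By stationarity and martingale convergence, this means that in the associated two-sided process every word has almost surely positive conditional probability given the past. It is a one-sided version of the finite energy condition of \cite{NS}. It implies full support, and it asks for no uniform bounds. For a quasi-Bernoulli measure, the set in \eqref{eq:nonnull} is empty when $\delta$ is small.

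\begin{lemma}\label{lem:fill}
Let $\nu$ be non-null, let $S\subset\Sigma$ be a Borel set and let $\aaa\in\Sigma_*$. Let $H_n$ be the union of the cylinders $[\uuu]$, $\uuu\in\Sigma_n$, for which $[\uuu\aaa]\cap S\ne\emptyset$. Then $\nu(S\setminus H_n)\to0$. If $\nu$ is quasi-Bernoulli, the same holds with $\Sigma_n$ replaced by $\Lambda_h$, as $h\to0$.
\end{lemma}
\begin{proof}
Choose unions $S_n$ of cylinders of length $n$ with $\nu(S\triangle S_n)\to0$. If $[\uuu]\subset S_n\setminus H_n$, then $[\uuu\aaa]\subset S_n\setminus S$. So those among these cylinders for which $\nu[\uuu\aaa]\ge\delta\nu[\uuu]$ have total measure at most $\delta^{-1}\nu(S_n\setminus S)$, which tends to $0$. The others are controlled by \eqref{eq:nonnull}. For a quasi-Bernoulli measure there are no others when $\delta$ is small, and the argument applies equally to $\Lambda_h$.
\end{proof}

\subsection{The open set condition}
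The \emph{open set condition (OSC)} holds if there is a non-empty open set $U\subset\Omega$ such that the sets $\varphi_i(U)$ are disjoint subsets of $U$. By \cite[Theorem 1.1]{PRSS}, one can then choose $U$ to meet $F$, and we may intersect it with $V$. Since $F\subset\overline U$, the open set $\varphi_\uuu(U)$ does not meet $F_\vvv$ for any other word $\vvv$ of the same length. Fix a word $\www$ with $F_\www\subset U$. By \eqref{eq:ball}, there is $c\in(0,1)$ such that, for $\mu=\pi_*\nu$,
\begin{equation}\label{eq:sosc}
\mu(B(x,cr_\uuu))\le\nu[\uuu]\qquad\text{for all }\uuu\in\Sigma_*,\ x\in F_{\uuu\www}.
\end{equation}

The proof in \cite{An} compares cylinders using the quasi-Bernoulli and doubling properties. Neither is available here, and we average over prefixes instead.

\begin{proof}[Proof of Theorem \ref{thm:osc}]
By Theorem \ref{thm:main}, it suffices to show that $\dima\mu\le t$ whenever $t>s(\mu)$. Choose $C$ so that $S=\pi^{-1}(X(t,C))$ has positive measure. Let $y=\pi(\jjj)\in F$ and $0<r<R<1$. Let $\aaa$ be the shortest prefix of $\jjj$ with $Lr_\aaa\le r$. Then $F_\aaa\subset B(y,r)$ and $r_\aaa\approx r$.

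Let $H_n$ be the set of Lemma \ref{lem:fill} for the word $\aaa\www$. For each $\uuu\in\Sigma_n$ with $[\uuu]\subset H_n$, there is a point $x\in X(t,C)\cap F_{\uuu\aaa\www}$, and $\varphi_\uuu(F\cap B(y,R))\subset B(x,2Lr_\uuu R)$. Writing $S'=\pi^{-1}(B(y,R))$ and using \eqref{eq:sosc}, we get
\[
\nu([\uuu]\cap\sigma^{-n}S')\le\mu(B(x,2Lr_\uuu R))\lesssim\Big(\frac Rr\Big)^t\mu(B(x,cr_{\uuu\aaa}))\le\Big(\frac Rr\Big)^t\nu[\uuu\aaa].
\]
Summing over $\uuu$ and using invariance gives
\[
\nu(H_n\cap\sigma^{-n}S')\lesssim(R/r)^t\nu[\aaa]\le(R/r)^t\mu(B(y,r)).
\]
By Lemma \ref{lem:fill}, the left side is at least $\nu(S\cap\sigma^{-n}S')-o(1)$. By ergodicity, the Ces\`aro averages of $\nu(S\cap\sigma^{-n}S')$ converge to $\nu(S)\nu(S')$. Therefore
\[
\nu(S)\,\mu(B(y,R))\lesssim(R/r)^t\mu(B(y,r)),
\]
with a constant independent of $y$, $r$ and $R$.
\end{proof}

When the common value is finite, there is a symbolic formula for it. Formulas of this kind were obtained for strongly separated systems in \cite[Theorem 2.4]{FH} and \cite[Theorem 5.3]{An}, and for self-similar systems with the OSC in \cite[Theorem 6.1]{An}.

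\begin{cor}\label{cor:formula}
Let $F$ be a self-conformal set satisfying the OSC, and let $\mu=\pi_*\nu$ be an ergodic measure with support $F$. If $\mu$ is doubling, then \eqref{eq:exact} holds. If in addition $\nu$ is quasi-Bernoulli, then the common value is
\[
\limsup_{n\to\infty}\max_{\aaa\in\Sigma_n}\frac{\log\nu[\aaa]}{\log r_\aaa}.
\]
\end{cor}
\begin{proof}
The doubling property, \eqref{eq:sosc} and the inclusion $F_\uuu\subset B(x,Lr_\uuu)$ give $\mu(B(x,r_\uuu))\approx\nu[\uuu]$ for all $x\in F_\uuu$. Taking $x\in F_{\uuu\aaa}$ and using doubling again, we see that $\nu[\uuu\aaa]/\nu[\uuu]$ is bounded below by a positive number depending only on $\aaa$. So $\nu$ is non-null, and Theorem \ref{thm:osc} applies.

If $\nu$ is quasi-Bernoulli, then $\mu(B(x,r_\uuu))/\mu(B(x,r_{\uuu\aaa}))\approx1/\nu[\aaa]$ for $x\in F_{\uuu\aaa}$, while $r_\uuu/r_{\uuu\aaa}\approx1/r_\aaa$. Thus $\dima\mu$ is the infimum of those $t$ for which $\nu[\aaa]\gtrsim r_\aaa^t$ for all $\aaa$, which is the stated number.
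\end{proof}

\subsection{The weak separation condition}
Following \cite{AKT}, we say that the \emph{weak separation condition (WSC)} holds if the number of distinct maps $\varphi_\vvv|_F$ with $\diam F_\vvv\le r<\diam F_{\vvv^-}$ and $F_\vvv\cap B(x,r)\ne\emptyset$ is bounded over $x\in F$ and $r>0$. Appending words of bounded length, we see that then for every $A\ge1$,
\begin{equation}\label{eq:wsc}
\sup_{x\in F,\,r>0}\#\{\varphi_\vvv|_F\colon r/A\le r_\vvv\le Ar,\ F_\vvv\cap B(x,Ar)\ne\emptyset\}<\infty.
\end{equation}
We work in a ball where the overlap is maximal. This device was used for self-similar measures by Feng and Lau \cite{FL}, and by Py\"or\"al\"a \cite{Py} in his study of their magnifications.

\begin{proof}[Proof of Theorem \ref{thm:wsc}]
Choose $\tau>0$ such that $|\varphi_\vvv'|\ge\tau h$ on $V$ for all $0<h<1$ and $\vvv\in\Lambda_h$. For $x\in F$ and $0<h<1$, let
\[
\mathcal A(x,h)=\{\varphi_\vvv|_F\colon x=\varphi_\vvv(z)\text{ for some }z\in V\text{ with }\tau h\le|\varphi_\vvv'(z)|\le h\}.
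\]
By \eqref{eq:wsc} these families have bounded cardinality. Choose $(x_0,h_0)$ maximising it, and let $\mathcal A(x_0,h_0)$ consist of the maps $\varphi_{\aaa_1}|_F,\ldots,\varphi_{\aaa_M}|_F$. For $\uuu\in\Sigma_*$, put $h_\uuu=|\varphi_\uuu'(x_0)|h_0\approx r_\uuu$. By the chain rule, $\mathcal A(\varphi_\uuu(x_0),h_\uuu)$ contains the $M$ distinct maps $\varphi_{\uuu\aaa_j}|_F$. By maximality it contains no others.

By \eqref{eq:ball}, there is $0<\delta<\theta$ with the following property: if $\vvv\in\Lambda_{h_\uuu}$ and $F_\vvv$ meets $\varphi_\uuu(B(x_0,\delta))$, then $\varphi_\uuu(x_0)\in\varphi_\vvv(V)$. For such $\vvv$ we therefore have $\varphi_\vvv|_F=\varphi_{\uuu\aaa_j}|_F$ for some $j$. Set $B_0=B(x_0,\delta/4)$.

Let $\mu=\pi_*\nu$ be quasi-Bernoulli. For all words $\vvv$ and Borel sets $Y$ we have
\begin{equation}\label{eq:qb}
\nu([\vvv]\cap\pi^{-1}Y)\approx\nu[\vvv]\,\mu(\varphi_\vvv^{-1}Y).
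\end{equation}
In particular $\mu(\varphi_{\aaa_j}^{-1}Y)\lesssim\mu(Y)$ for $j=1,\ldots,M$. Now let $0<h<1$, $\uuu\in\Lambda_h$ and $Y\subset B(x_0,\delta)$. We sum \eqref{eq:qb}, applied to $\varphi_\uuu(Y)$, over those $\vvv\in\Lambda_{h_\uuu}$ for which $F_\vvv$ meets $\varphi_\uuu(Y)$. All these sets $F_\vvv$ lie in $B(\varphi_\uuu(x_0),Ah)$ for a constant $A$. This gives the upper bound in
\begin{equation}\label{eq:twosided}
q(\uuu)\mu(Y)\lesssim\mu(\varphi_\uuu(Y))\lesssim b(\uuu)\mu(Y),
\end{equation}
where
\[
q(\uuu)=\sum_{\vvv\in\Lambda_h\colon\varphi_\vvv|_F=\varphi_\uuu|_F}\nu[\vvv],\qquad b(\uuu)=\mu(B(\varphi_\uuu(x_0),Ah)).
\]
The lower bound follows by summing \eqref{eq:qb} over the words in the definition of $q(\uuu)$.

For a fixed $h$, both $q(\uuu)$ and $b(\uuu)$ depend only on the map $\varphi_\uuu|_F$. By \eqref{eq:wsc}, the balls $B(\varphi_\uuu(x_0),Ah)$, one for each distinct map, cover each point of $F$ at most $M'$ times, with $M'$ independent of $h$. So for every $\eta>0$,
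\begin{equation}\label{eq:light}
\sum_{\uuu\in\Lambda_h\colon q(\uuu)<\eta b(\uuu)}\nu[\uuu]\le\eta M'.
\end{equation}

Let $t>s(\mu)$, choose $C$ so that $S=\pi^{-1}(X(t,C))$ has positive measure, and fix $\eta<\nu(S)/(2M')$. Let $y\in F\cap B_0$ and $0<r<R\le\delta/4$, and choose a word $\aaa$ with $F_\aaa\subset B(y,r/2)$. By Lemma \ref{lem:fill} and \eqref{eq:light}, for small $h$ there is $\uuu\in\Lambda_h$ such that $q(\uuu)\ge\eta b(\uuu)$ and $F_{\uuu\aaa}$ contains a point $x\in X(t,C)$. Then
\[
B(x,r_\uuu r/(2L))\subset\varphi_\uuu(B(y,r))\qquad\text{and}\qquad\varphi_\uuu(B(y,R))\subset B(x,2Lr_\uuu R).
\]
By \eqref{eq:twosided},
\[
\frac{\mu(B(y,R))}{\mu(B(y,r))}\lesssim\frac{b(\uuu)}{q(\uuu)}\cdot\frac{\mu(B(x,2Lr_\uuu R))}{\mu(B(x,r_\uuu r/(2L)))}\lesssim\Big(\frac Rr\Big)^t.
\]
Hence $\dima(\mu,F\cap B_0)\le s(\mu)$. Conversely, every ball $B$ centred in $F$ has positive measure, so $\dima(\mu,F\cap B)\ge s(\mu)$ by Theorem \ref{thm:main}.
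\end{proof}

\section{Examples}\label{sec:examples}
Our first example shows that the OSC cannot be relaxed to the WSC in Theorem \ref{thm:osc}.

\begin{example}
The maps $\varphi_i(x)=(x+i)/2$, $i=0,1,2$, satisfy the WSC. The self-similar measure with weights $(\frac14,\frac12,\frac14)$ is the law of the sum of two independent uniform variables on $[0,1]$, so it has density $1-|x-1|$ on $[0,2]$. Thus $s(\mu)=1$, while $\dima\mu\ge\dima(\mu,0)=2$.
\end{example}

Without the WSC, even the local statement of Theorem \ref{thm:wsc} fails, and it does so by an infinite margin.

\begin{example}\label{ex:nowhere}
Let $\beta$ be the self-similar measure for the maps $x/2$ and $(x+1)/2$ with weights $(\frac34,\frac14)$, and let $\lambda=\beta\times\beta$. For $t\in[1,2]$, let $P_t(y_1,y_2)=y_1+ty_2$ and $\mu_t=(P_t)_*\lambda$. This is a self-similar measure with support $F=[0,1+t]$. We claim that for almost every $t$,
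\[
s(\mu_t)=1,\qquad\text{but}\qquad\dima(\mu_t,F\cap B)=\infty\ \text{ for every ball $B$ centred in $F$}.
\]
In particular, the compact sets $E$ in Theorem \ref{thm:main} must be nowhere dense.

The squares of the $\lambda$-measures of the dyadic squares of side $2^{-n}$ sum to $(25/64)^n$. Since $25/64<1/2$, the measure $\lambda$ has finite $1$-energy. So $\mu_t$ is absolutely continuous for almost every $t$ \cite[Theorem 9.7]{Ma}, and then $s(\mu_t)=1$ by Lemma \ref{lem:inv}(1).

Fix $z\in(0,1)^2$ with dyadic rational coordinates, and allow constants to depend on $z$. For $k=1,2$ and large $n$, the intervals of length $2^{-n}$ to the right and to the left of $z_k$ have $\beta$-measure comparable to $(3/4)^n$ and $(1/4)^n$, respectively. Hence
\[
\mu_t([P_tz,P_tz+r])\gtrsim r^\gamma,\qquad\gamma=\log_2(16/9)<1,
\]
for small $r$. Let $T=\{y\colon y_1\ge z_1,\ y_2\ge z_2\}$. Then $\lambda(B(z,2^{-n})\setminus T)\lesssim(3/16)^n$, so $\int_{T^c}|y-z|^{-1}\,d\lambda(y)<\infty$. The set of $t\in[1,2]$ with $|P_t(y-z)|\le2r$ has length $\lesssim r/|y-z|$, and $P_t(T)\subset[P_tz,\infty)$. By Fubini's theorem,
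\[
\int_1^2\mu_t([P_tz-2r,P_tz))\,dt\lesssim r.
\]
By Fatou's lemma, for almost every $t$ there is a sequence $r_j\to0$ along which $\mu_t([P_tz-2r_j,P_tz))=O(r_j)$. At the points $x_j=P_tz-r_j\in F$ we then have
\[
\frac{\mu_t(B(x_j,2r_j))}{\mu_t(B(x_j,r_j/2))}\to\infty.
\]
There are countably many $z$, and the points $P_tz$ are dense in $F$, so the claim follows.
\end{example}

Conformality is also needed in Theorem \ref{thm:osc}, even under strong separation. The reason is that atypical points can see a different ordering of the coordinate contractions, an effect studied for the global dimension by Fraser and Kolossv\'ary \cite{FK}.

\begin{example}
Let $\varphi_1(x,y)=(x/3,y/9)$ and $\varphi_2(x,y)=((x+8)/9,(y+2)/3)$, with weights $(\frac23,\frac13)$. For $\iii\in\Sigma$, let $\ell_n$ be the longer side of the rectangle $\varphi_{\iii|_n}([0,1]^2)$. The two first-level rectangles are separated by a gap of $5/9$ in each coordinate, and $\ell_{n+1}\le\ell_n/3$. Therefore $F\cap B(\pi(\iii),\frac32\ell_n)=F_{\iii|_n}$, and this ball has measure $\nu[\iii|_n]$.

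By the law of large numbers, for almost every $\iii$ the horizontal side is eventually the longer one. Since $\frac23\ge3^{-1/2}$ and $\frac13=9^{-1/2}$, we get $s(\mu)\le1/2$. On the other hand, for $\iii=222\cdots$ we have $\ell_n=3^{-n}=\nu[\iii|_n]$, and so $\dima\mu\ge1$.
\end{example}

Finally, non-nullness cannot be weakened to full support.

\begin{example}
Consider the strongly separated system $\varphi_i(x)=(x+2i)/5$, $i=0,1,2$. List all finite words as $\www_0,\www_1,\ldots$ in order of length. Let $\nu_0$ be the law of an infinite concatenation of independent blocks, where the block $1^k0\www_k$ has probability $2^{-k-1}$. The expected block length is finite. So the stationary version $\nu$ of this renewal process is an ergodic probability measure with $\nu_0\ll\nu$, and it has full support.

Under $\nu_0$, each symbol that occurs has conditional probability $1/2$ or $1$ given the preceding ones. Hence $\dima(\pi_*\nu_0)\le\log2/\log5$. For $\mu=\pi_*\nu$, Lemma \ref{lem:inv}(1), Theorem \ref{thm:main} and the standard inequality between the Assouad dimensions of a measure and its support \cite{F} give
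\[
s(\mu)\le\frac{\log2}{\log5}<\frac{\log3}{\log5}=\dima F\le\dima\mu.
\]
\end{example}

\section{Discussion}
Theorem \ref{thm:main} gives a variational description of the almost sure pointwise Assouad dimension for every overlapping system, but it does not say for which of them \eqref{eq:exact} holds with nothing discarded. Both of our overlapping counterexamples are supported on an interval, and we have not been able to settle the case of small sets.

\begin{quest}
Let $\mu$ be a self-similar measure on a set $F\subset\R$ with $\dim_{\mathrm H}F<1$ and no exact overlaps. Does \eqref{eq:exact} hold?
\end{quest}

In this setting the WSC implies the OSC (see the proof of \cite[Theorem 4.3]{AKT}), in which case Theorem \ref{thm:osc} applies. A positive answer would therefore follow if the failure of the WSC forced $s(\mu)=\infty$. Example \ref{ex:nowhere} shows that this implication is false when $F$ is an interval.

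\end{document}
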